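\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hmarginratio={1:1},scale=0.8]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\newcommand{\rn}{\mathbb R^n}
\newcommand{\sn}{{S^{n-1}}}
\newcommand{\kn}{\mathcal K^n}
\newcommand{\kom}{\mathcal K(\Omega)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[The $L_p$ chord Minkowski problem for $0\le p<1$]
{A direct solution of the $L_p$ chord Minkowski problem for $0\le p<1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Guo, Xi and Zhao proved existence theorems for the $L_p$ chord Minkowski
problem with $0\le p<1$ and non-symmetric data by approximation with
polytopes. We give a short proof of these theorems that involves no
approximation. The relevant min-max problem is solved for the given measure
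itself, and a midpoint inequality yields its Euler--Lagrange equation even when
the optimal center lies on the boundary of the body.
\end{abstract}

\maketitle

\section{Introduction}

Differentiating a geometric invariant of convex bodies produces a measure on
the unit sphere, and the associated \emph{Minkowski problem} asks which
measures arise in this way. Volume leads to surface area measure and the
classical Minkowski problem, which Lutwak \cite{Lut} placed in the family of
\emph{$L_p$ Minkowski problems}. Lutwak--Xi--Yang--Zhang \cite{LXYZ} carried
out the same construction for the \emph{chord integrals}
\[
 I_q(K)=\int_{\mathscr L^n}|K\cap\ell|^q\,d\ell,\qquad q>0,
\]
of a convex body $K\subset\rn$, $n\ge2$. Here $\mathscr L^n$ is the space of
lines, with its invariant measure normalized so that $I_1$ is volume. The
differential of $I_q$ is the \emph{chord measure} $F_q(K,\cdot)$. If $K$
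contains the origin $o$ and $0\le p<1$, its \emph{$L_p$ chord measure} and
\emph{cone chord measure} are
\[
 dF_{p,q}(K,\cdot)=h_K^{1-p}\,dF_q(K,\cdot),\qquad
 G_q(K,\cdot)=\frac1{n+q-1}F_{0,q}(K,\cdot),
\]
where $h_K$ is the support function of $K$.

\vskip5pt
\noindent\textbf{The $L_p$ chord Minkowski problem.}
Which finite Borel measures $\mu$ on $\sn$ are of the form $F_{p,q}(K,\cdot)$
for a convex body $K$ containing the origin?
\vskip5pt

For even measures, existence theorems were obtained in \cite{LXYZ} when $p=0$
and by Xi--Yang--Zhang--Zhao \cite{XYZZ} when $0<p<1$. Guo--Xi--Zhao
\cite{GXZ} removed the evenness assumption. The purpose of this paper is to
give a simpler proof of their three main theorems, which are contained in
Theorems \ref{thm p}--\ref{thm log} below. A measure is called \emph{discrete}
if its support is finite.

\begin{theorem}\label{thm p}
Let $0<p<1$ and $q>0$. If a finite Borel measure $\mu$ on $\sn$ is not
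concentrated on any great subsphere, then $\mu=F_{p,q}(K,\cdot)$ for some
convex body $K$ with $o\in K$. If $\mu$ is discrete and not concentrated on any
closed hemisphere, then $K$ can be chosen to be a polytope with the origin in
its interior.
\end{theorem}

In \cite{GXZ} the stronger hemisphere condition is assumed in both assertions.
The case $q=1$ is due to Zhu \cite{Zhu15} and Chen--Li--Zhu \cite{CLZ17}.

A finite subset of $\sn$ is in \emph{general position} if any $n$ of its
elements are linearly independent.

\begin{theorem}\label{thm discrete}
Let $q>0$, and let $\mu$ be a discrete measure on $\sn$ whose support is in
general position and lies in no closed hemisphere. Then $\mu=G_q(P,\cdot)$ for
some polytope $P$ with the origin in its interior.
\end{theorem}

For $p=0$ and general measures, the hypothesis is the \emph{subspace mass
inequality} of \cite{LXYZ}: for each $k=1,\dots,n-1$ and each $k$-dimensional
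subspace $\xi\subset\rn$,
\begin{equation}\label{eq smi}
 \frac{\mu(\xi\cap\sn)}{\mu(\sn)}<\lambda_k:=\frac{k+\min\{k,q-1\}}{n+q-1}.
\end{equation}

\begin{theorem}\label{thm log}
Let $q>0$. If a nonzero finite Borel measure $\mu$ on $\sn$ satisfies
\eqref{eq smi}, then $\mu=G_q(K,\cdot)$ for some convex body $K$ with $o\in K$.
\end{theorem}

Theorem \ref{thm log} is proved in \cite{GXZ} for $1<q<n+1$. When $q=1$,
Theorems \ref{thm discrete} and \ref{thm log} are contained in the works of Zhu
\cite{Zhu14} and Chen--Li--Zhu \cite{CLZ19}, and the range $0<q<1$ was studied
by Qin \cite{Qin1,Qin2}. Liu--Lu--Sun \cite{LLS} recently showed that, for
$1<q<n+1$, condition \eqref{eq smi} is also necessary for an origin-symmetric
solution.

We use the same min-max problem as \cite{GXZ}; it goes back to Chou--Wang
\cite{CW} and Zhu \cite{Zhu14,Zhu15}. One maximizes a mean of $h_{K-x}$ over
the centers $x\in K$ and then minimizes over $K$. The known difficulty is that,
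for a general measure, the optimal center may lie on $\partial K$, where the
usual computation of the first variation breaks down. Earlier proofs therefore
solve approximate problems with an interior center and pass to a limit; see
\cite{CW,CLZ17,CLZ19}, and Bianchi--B\"or\"oczky--Colesanti--Yang \cite{BBCY}.
In \cite{GXZ} this requires discrete measures in general position, the implicit
function theorem for the center, estimates that are uniform along the
approximation, and the weak continuity of chord measures.

None of these steps is needed. If the origin is an optimal center of $K$ and
$h_K$ is perturbed \emph{multiplicatively}, then every point $x$ of the
perturbed body has $x/2\in K$. Comparing the centers $x/2$ and $o$ gives the
midpoint inequality \eqref{eq midpoint}, from which the Euler--Lagrange
equation follows at once. This is in the spirit of the envelope theorem of
Benveniste--Scheinkman \cite{BS}, which rests on the fact that a concave
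function touched from below by a differentiable one is differentiable at the
point of contact.

Section \ref{sec minmax} contains this argument. It then remains to show that
minimizing sequences do not degenerate, which is done in Sections
\ref{sec position} and \ref{sec general}. There we use the spherical partition
technique of B\"or\"oczky--Lutwak--Yang--Zhang \cite{BLYZ}, as do
\cite{LXYZ,GXZ}, together with an elementary bound for $I_q$ that does not
distinguish between integer and non-integer $q$. The only substantial fact
about chord measures that we quote is the variational formula of \cite{LXYZ}.

\section{Preliminaries}

Throughout, $q>0$ and $0\le p<1$ are fixed, and $d=n+q-1$.

\subsection{Convex bodies}
Our general reference is Schneider \cite{Sch}. Let $\kn$ be the set of convex
bodies (compact convex sets with nonempty interior) in $\rn$, and let $B$ be
the unit ball. For $K\in\kn$ we write $h_K(v)=\max_{x\in K}x\cdot v$, and we
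denote the inradius and circumradius by $r(K)$ and $R(K)$. By John's theorem,
every $K\in\kn$ has a translate lying between $\mathcal E$ and $n\mathcal E$
for some ellipsoid $\mathcal E$ centered at $o$.

Let $\Omega\subset\sn$ be a closed set that lies in no closed hemisphere. The
\emph{Wulff shape} of $f\in C(\Omega)$ is the compact set
\[
 [f]_\Omega=\{x\in\rn: x\cdot v\le f(v)\text{ for all }v\in\Omega\},
\]
and we abbreviate $[f]=[f]_\sn$. Let $\kom$ be the class of convex bodies of
the form $[f]_\Omega$. Since $h_{[f]_\Omega}\le f$ on $\Omega$, a convex body
$K$ belongs to $\kom$ exactly when $K=[h_K]_\Omega$. The class $\kom$ is
invariant under translations and dilations. It equals $\kn$ if $\Omega=\sn$,
and it consists of polytopes if $\Omega$ is finite.

\subsection{Chord integrals and chord measures}
The functional $I_q$ is positive on $\kn$, monotone under inclusion,
translation invariant, and homogeneous of degree $d$. The measure of the set of
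lines meeting $K$ is a constant multiple of the surface area $S(K)$, and $I_1$
is the volume $V$. H\"older's inequality therefore gives
\begin{equation}\label{eq holder}
 I_q(K)\le c(n,q)\,V(K)^qS(K)^{1-q},\qquad 0<q\le1.
\end{equation}
For $q>1$ we use the classical formula (see \cite{San,LXYZ})
\begin{equation}\label{eq riesz}
 I_q(K)=c(n,q)\int_K\int_K|x-y|^{q-1-n}\,dx\,dy.
\end{equation}

The chord measure $F_q(K,\cdot)$ is a finite Borel measure on $\sn$. It is
translation invariant and homogeneous of degree $d-1$ in $K$, so $F_{p,q}$ is
homogeneous of degree $d-p>0$. It is characterized by the following formula.

\begin{theorem}[{\cite[Theorem 5.5]{LXYZ}}]\label{thm variation}
For $K\in\kn$ and $g\in C(\sn)$,
\[
 \frac{d}{dt}\Big|_{t=0}I_q([h_K+tg])=\int_\sn g\,dF_q(K,\cdot).
\]
\end{theorem}

The position of the origin plays no role here, because
$[h_K+tg]-y=[h_{K-y}+tg]$.

\subsection{Means}
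By the homogeneity of $F_{p,q}$, we may and do assume that $\mu$ is a
probability measure, and it suffices to solve $F_{p,q}(K,\cdot)=c\mu$ for some
$c>0$. For a continuous function $f\ge0$ on $\sn$, put
\[
 M(f)=\Big(\int_\sn f^p\,d\mu\Big)^{1/p}\quad\text{if }p>0,\qquad
 M(f)=\exp\int_\sn\log f\,d\mu\quad\text{if }p=0,
\]
with $\log0=-\infty$. The mean $M$ is monotone, is homogeneous of degree one,
and depends only on the values of $f$ on $\supp\mu$. It also satisfies the
reverse Minkowski inequality
\begin{equation}\label{eq super}
 M(f_1)+M(f_2)\le M(f_1+f_2).
\end{equation}
Indeed, if both terms on the left are positive, then
$(f_1+f_2)/(M(f_1)+M(f_2))$ is a convex combination of two functions of mean
one, so its mean is at least one by the concavity of $t^p$ or $\log t$.
Otherwise \eqref{eq super} follows from monotonicity.

\section{The min-max problem}\label{sec minmax}

In this section, $\Omega\subset\sn$ is a closed set that contains $\supp\mu$
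and lies in no closed hemisphere. In the applications it will be either $\sn$
or the support of a discrete measure. For $K\in\kn$, define
\[
 E(K)=\max_{x\in K}M(h_{K-x}),\qquad J(K)=\frac{E(K)}{I_q(K)^{1/d}}.
\]
The maximum exists because $x\mapsto M(h_{K-x})$ is upper semicontinuous on
$K$, by Fatou's lemma. It is positive because $K$ has interior points. The
functional $E$ is monotone under inclusion, translation invariant, and
homogeneous of degree one. Hence $J$ is invariant under translations and
dilations. We will minimize $J$ over $\kom$.

We say that $K$ is in \emph{optimal position} if $o\in K$ and $E(K)=M(h_K)$.
Every convex body has a translate in optimal position. The origin is allowed to
be a boundary point.

\begin{lemma}\label{lem key}
Let $K\in\kom$ be in optimal position, and let $h=h_K$.
\begin{enumerate}
\item[(i)] If $f\in C(\sn)$ and $|f|\le\frac12$, then $L=[(1+f)h]_\Omega$
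belongs to $\kom$ and
\begin{equation}\label{eq midpoint}
 E(L)+M\big((1-f)h\big)\le2M(h).
\end{equation}
\item[(ii)] $\mu(\{h=0\})=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $h\ge0$ and $K=[h]_\Omega$, we have $\frac12K\subset L\subset2K$. In
particular, $L\in\kom$. Let $x\in L$. Then $x/2\in K$, and for $v\in\Omega$,
\[
 h_{L-x}(v)+(1-f(v))h(v)\le 2h(v)-x\cdot v=2h_{K-x/2}(v).
\]
By \eqref{eq super} and the optimal position of $K$,
\[
 M(h_{L-x})+M\big((1-f)h\big)\le2M(h_{K-x/2})\le2M(h).
\]
Maximizing over $x\in L$ gives \eqref{eq midpoint}.

(ii) For $p=0$ this follows from $M(h)>0$. Let $p>0$, and choose a ball
$y+rB\subset K$ with $r>0$. For $0<s<1$ we have $sy\in K$ and
$h_{K-sy}=(1-s)h+sh_{K-y}\ge(1-s)h+sr$. Hence
\[
 \int_\sn h^p\,d\mu\ge\int_\sn h_{K-sy}^p\,d\mu
 \ge(1-s)^p\int_\sn h^p\,d\mu+(sr)^p\mu(\{h=0\}).
\]
As $(1-s)^p\ge1-s$, this gives $r^p\mu(\{h=0\})\le s^{1-p}\int h^p\,d\mu$. Let
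$s\to0$.
\end{proof}

\begin{lemma}\label{lem EL}
If $K$ minimizes $J$ over $\kom$ and is in optimal position, then
$F_{p,q}(K,\cdot)=c\mu$ for some $c>0$. If, moreover, $\mu$ is discrete and
$\Omega=\supp\mu$, then $K$ is a polytope with the origin in its interior.
\end{lemma}

\begin{proof}
Let $h=h_K$ and $g\in C(\sn)$. For small $|t|$, the body
$L_t=[(1+tg)h]_\Omega$ belongs to $\kom$ and contains $[h+tgh]$. The minimality
of $K$ gives
\[
 E(L_t)\ge J(K)\,I_q(L_t)^{1/d}\ge J(K)\,I_q([h+tgh])^{1/d}.
\]
Inserting this in \eqref{eq midpoint} with $f=tg$, we obtain
\[
 J(K)\,I_q([h+tgh])^{1/d}+M\big((1-tg)h\big)\le2M(h),
\]
with equality at $t=0$. The first term is differentiable at $t=0$ by Theorem
\ref{thm variation}. So is the second, since $1-tg$ stays bounded away from
zero. The derivative of the sum must vanish, that is,
\[
 \frac{M(h)}{d\cdot I_q(K)}\int_\sn gh\,dF_q(K,\cdot)
 =M(h)^{1-p}\int_\sn gh^p\,d\mu,
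\]
where $h^0=1$. Since $g$ is arbitrary, $h\,dF_q(K,\cdot)=c\,h^p\,d\mu$ with
$c=d\cdot I_q(K)/M(h)^p>0$. Thus the measures $h^{1-p}\,dF_q(K,\cdot)$ and
$c\,d\mu$ agree on $\{h>0\}$. Both vanish on $\{h=0\}$, the first because $p<1$
and the second by Lemma \ref{lem key}(ii). Hence $F_{p,q}(K,\cdot)=c\mu$.

If $\Omega=\supp\mu$ is finite, then $h>0$ on $\Omega$ by Lemma
\ref{lem key}(ii). So the origin is interior to the polytope $K=[h]_\Omega$.
\end{proof}

\begin{lemma}\label{lem compact}
If $J$ has a minimizing sequence $K_j\in\kom$ for which $R(K_j)/r(K_j)$ is
bounded, then $J$ attains its minimum over $\kom$.
\end{lemma}

\begin{proof}
After translations and dilations, $B\subset K_j\subset CB$ with $C$ independent
of $j$. By the Blaschke selection theorem, we may assume that $K_j$ converges
to a convex body $K\supset B$. Then
\[
 (1-\varepsilon_j)K\subset K_j\subset(1+\varepsilon_j)K
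 \quad\text{with }\varepsilon_j\to0.
\]
Since $E$ and $I_q$ are monotone and homogeneous, $J(K_j)\to J(K)$. Also
$(1-\varepsilon_j)[h_K]_\Omega\subset[h_{K_j}]_\Omega=K_j\subset
(1+\varepsilon_j)K$, so $[h_K]_\Omega=K$ and $K\in\kom$.
\end{proof}

\section{Discrete measures in general position}\label{sec position}

For normals in general position, the hypothesis of Lemma \ref{lem compact} is
automatic. The following is a scale-invariant form of an observation in
\cite[Section 3]{GXZ}, where it is proved by induction on the dimension.

\begin{lemma}\label{lem position}
Let $\Omega\subset\sn$ be a finite set that is in general position and lies in
no closed hemisphere. Then $R(P)/r(P)$ is bounded on $\kom$.
\end{lemma}

\begin{proof}
Translate $P\in\kom$ so that $rB\subset P$, where $r=r(P)$, and let
$A=\{v\in\Omega:h_P(v)=r\}$. Then $o\in\conv A$. Otherwise some vector $w$
would satisfy $w\cdot v<0$ for all $v\in A$, and a small translate of $rB$ in
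the direction $w$ would lie in the interior of $P$, contrary to the maximality
of $r$.

Thus $\sum_{v\in A'}c_vv=o$ for some nonempty $A'\subset A$ and some $c_v>0$.
By general position, $A'$ has more than $n$ elements and spans $\rn$. If
$u\cdot v\ge0$ for all $v\in A'$, the relation forces $u\cdot v=0$ for all
$v\in A'$, so $u=o$. Hence $A'$ lies in no closed hemisphere, and $[1]_{A'}$ is
bounded. Since $P\subset r[1]_{A'}$ and there are only finitely many
possibilities for $A'$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm discrete}]
Take $p=0$ and $\Omega=\supp\mu$. By Lemmas \ref{lem position} and
\ref{lem compact}, $J$ has a minimizer in $\kom$. By Lemma \ref{lem EL}, a
suitable translate and dilate of it is the required polytope.
\end{proof}

\section{The general case}\label{sec general}

\subsection{An estimate for chord integrals}
The next lemma replaces the ellipsoid estimate of \cite{LXYZ} used in
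\cite{GXZ}. Allowing a small loss in the exponents makes the proof short. The
numbers $\lambda_k$ are those in \eqref{eq smi}; they are positive for every
$q>0$.

\begin{lemma}\label{lem chord}
Let $e_1,\dots,e_n$ be an orthonormal basis, let $0<a_1\le\dots\le a_n=1$, and
let $0<\theta<1$. If $K\in\kn$ lies in the box
$Q=\{x:|x\cdot e_i|\le na_i,\ i=1,\dots,n\}$, then
\[
 I_q(K)^{1/d}\le C\prod_{k=1}^{n-1}\Big(\frac{a_k}{a_{k+1}}\Big)^{\theta\lambda_k}.
\]
Here and in the proof, $C$ denotes constants depending only on $n$, $q$ and
$\theta$.
\end{lemma}

\begin{proof}
Put $\Pi=\prod_{k=1}^{n-1}(a_k/a_{k+1})^{k+\min\{k,q-1\}}\le1$. It suffices to
show that $I_q(Q)\le C\,\Pi^\theta$.

If $q\le1$, then $\Pi=a_1^qa_2\cdots a_n$. Since $V(Q)\le Ca_1\cdots a_n$ and
$S(Q)\le Ca_2\cdots a_n$, inequality \eqref{eq holder} gives
$I_q(Q)\le C\,\Pi\le C\,\Pi^\theta$.

If $q>1$, then $\Pi=\prod_{i=1}^na_i^{1+b_i}$, where
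$b_i=\min\{i,q-1\}-\min\{i-1,q-1\}$. Note that $0\le b_i\le1$ and
$\sum_i b_i\le q-1$. The numbers
\[
 \beta_i=\theta b_i+(1-\theta)\min\Big\{1,\frac{q-1}n\Big\}
\]
therefore satisfy $0<\beta_i\le1$ and $\sum_i\beta_i\le q-1$. The diameter of
$Q$ is at most $2n^{3/2}$, so for $x,y\in Q$,
\[
 |x-y|^{q-1-n}\le C|x-y|^{\sum_i(\beta_i-1)}
 \le C\prod_{i=1}^n|(x-y)\cdot e_i|^{\beta_i-1}.
\]
Integrating one coordinate at a time in \eqref{eq riesz}, we find
$I_q(Q)\le C\prod_ia_i^{1+\beta_i}$. This is at most $C\,\Pi^\theta$, because
$a_i\le1$ and $1+\beta_i\ge\theta(1+b_i)$.
\end{proof}

\subsection{Existence of minimizers}

\begin{lemma}\label{lem minimizer}
Suppose either that $p>0$ and $\mu$ is not concentrated on any great subsphere,
or that $p=0$ and $\mu$ satisfies \eqref{eq smi}. Then, for each $\Omega$ as in
Section \ref{sec minmax}, $J$ attains its minimum over $\kom$.
\end{lemma}

\begin{proof}
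Let $K_j\in\kom$ be a minimizing sequence. After translations and dilations,
John's theorem gives $\mathcal E_j\subset K_j\subset n\mathcal E_j$, where
$\mathcal E_j$ is an ellipsoid centered at $o$ with orthonormal axes
$e_{1,j},\dots,e_{n,j}$ and corresponding semiaxes
$a_{1,j}\le\dots\le a_{n,j}=1$. Passing to a subsequence, we may assume that
$e_{i,j}\to e_i$ for each $i$. Put $\rho_{k,j}=a_{k,j}/a_{k+1,j}\le1$ for
$1\le k\le n-1$. Since $R(K_j)/r(K_j)\le n/a_{1,j}$ and
$a_{1,j}=\prod_k\rho_{k,j}$, Lemma \ref{lem compact} reduces the proof to
bounding each $\rho_{k,j}$ away from zero.

For $0<\delta<1/(2\sqrt n)$, consider the sets
\[
 U_k=\{v\in\sn:|v\cdot e_i|<2\delta\text{ for all }i>k\},\qquad
 \emptyset=U_0\subset U_1\subset\dots\subset U_n=\sn.
\]
Let $j$ be so large that $|e_{i,j}-e_i|\le\delta$ for all $i$. If
$v\in U_k\setminus U_{k-1}$, then $|v\cdot e_k|\ge2\delta$, and so
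\begin{equation}\label{eq lower}
 h_{K_j}(v)\ge a_{k,j}|v\cdot e_{k,j}|\ge\delta a_{k,j}
 =\delta\prod_{l=1}^{n-1}\rho_{l,j}^{\,\mathbf 1_{U_l}(v)}.
\end{equation}
As $\delta$ decreases to $0$, the set $U_k$ decreases to
$\Span\{e_1,\dots,e_k\}\cap\sn$. We fix $\delta$ as follows.

If $p=0$, then by \eqref{eq smi} we can choose $\delta$ so that
$m_k:=\mu(U_k)<\lambda_k$ for $1\le k\le n-1$. Integrating the logarithm of
\eqref{eq lower} gives $M(h_{K_j})\ge\delta\prod_k\rho_{k,j}^{m_k}$.

If $p>0$, we can choose $\delta$ so that $\mu(U_{n-1})<1$. By \eqref{eq lower},
$h_{K_j}\ge\delta$ outside $U_{n-1}$, so
$M(h_{K_j})\ge\delta(1-\mu(U_{n-1}))^{1/p}$. In this case we put $m_k=0$ for
all $k$.

In both cases, choose $\theta\in(0,1)$ with $m_k<\theta\lambda_k$ for all $k$.
Since $E(K_j)\ge M(h_{K_j})$, Lemma \ref{lem chord} yields
\[
 J(K_j)\ge c\prod_{k=1}^{n-1}\rho_{k,j}^{-(\theta\lambda_k-m_k)}
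\]
for all large $j$, with $c>0$ independent of $j$. The left side is bounded, and
each factor in the product is at least $1$. Hence each $\rho_{k,j}$ is bounded
away from zero.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm p} and \ref{thm log}]
Take $\Omega=\sn$, except for the second assertion of Theorem \ref{thm p},
where we take $\Omega=\supp\mu$. By Lemma \ref{lem minimizer}, $J$ has a
minimizer $K\in\kom$, which we translate into optimal position. By Lemma
\ref{lem EL}, $F_{p,q}(K,\cdot)$ is a positive multiple of $\mu$, and for the
second choice of $\Omega$ the body $K$ is a polytope with the origin in its
interior. A dilate of $K$ is the required body.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} L.~M. Benveniste and J.~A. Scheinkman,
\emph{On the differentiability of the value function in dynamic models of
economics}, Econometrica \textbf{47} (1979), 727--732.

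\bibitem{BBCY} G. Bianchi, K.~J. B\"or\"oczky, A. Colesanti and D. Yang,
\emph{The $L_p$-Minkowski problem for $-n<p<1$},
Adv. Math. \textbf{341} (2019), 493--535.

\bibitem{BLYZ} K.~J. B\"or\"oczky, E. Lutwak, D. Yang and G. Zhang,
\emph{The logarithmic Minkowski problem},
J. Amer. Math. Soc. \textbf{26} (2013), 831--852.

\bibitem{CLZ17} S. Chen, Q.-R. Li and G. Zhu,
\emph{On the $L_p$ Monge--Amp\`ere equation},
J. Differential Equations \textbf{263} (2017), 4997--5011.

\bibitem{CLZ19} S. Chen, Q.-R. Li and G. Zhu,
\emph{The logarithmic Minkowski problem for non-symmetric measures},
Trans. Amer. Math. Soc. \textbf{371} (2019), 2623--2641.

\bibitem{CW} K.-S. Chou and X.-J. Wang,
\emph{The $L_p$-Minkowski problem and the Minkowski problem in centroaffine
geometry}, Adv. Math. \textbf{205} (2006), 33--83.

\bibitem{GXZ} L. Guo, D. Xi and Y. Zhao,
\emph{The $L_p$ chord Minkowski problem in a critical interval},
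Math. Ann. \textbf{389} (2024); arXiv:2301.07603.

\bibitem{LLS} Y. Liu, X. Lu and Q. Sun,
\emph{A unified approach to logarithmic Brunn--Minkowski inequalities and
logarithmic Minkowski problems for geometric functionals}, arXiv:2611.33043.

\bibitem{Lut} E. Lutwak,
\emph{The Brunn--Minkowski--Firey theory I. Mixed volumes and the Minkowski
problem}, J. Differential Geom. \textbf{38} (1993), 131--150.

\bibitem{LXYZ} E. Lutwak, D. Xi, D. Yang and G. Zhang,
\emph{Chord measures in integral geometry and their Minkowski problems},
Comm. Pure Appl. Math. \textbf{77} (2024); arXiv:2502.08082.

\bibitem{Qin1} L. Qin,
\emph{Nonlocal energies of convex bodies and their log-Minkowski problems},
Adv. Math. \textbf{427} (2023).

\bibitem{Qin2} L. Qin,
\emph{The chord log-Minkowski problem for $0<q<1$},
Proc. Amer. Math. Soc. \textbf{152} (2024).

\bibitem{San} L.~A. Santal\'o,
\emph{Integral Geometry and Geometric Probability}, Addison-Wesley, 1976.

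\bibitem{Sch} R. Schneider,
\emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed.,
Cambridge University Press, 2014.

\bibitem{XYZZ} D. Xi, D. Yang, G. Zhang and Y. Zhao,
\emph{The $L_p$ chord Minkowski problem},
Adv. Nonlinear Stud. \textbf{23} (2023), 20220041.

\bibitem{Zhu14} G. Zhu,
\emph{The logarithmic Minkowski problem for polytopes},
Adv. Math. \textbf{262} (2014), 909--931.

\bibitem{Zhu15} G. Zhu,
\emph{The $L_p$ Minkowski problem for polytopes for $0<p<1$},
J. Funct. Anal. \textbf{269} (2015), 1070--1094.

\end{thebibliography}

\end{document}
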